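\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title{Haar representations of arbitrary groups with prescribed valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du, Feng and Spiga classified the finite groups with a Haar digraphical
representation (HDR). Morris and Spiga did the same for Haar graphical
representations (HGRs), and Du for oriented HDRs. We extend all three
classifications to groups of arbitrary cardinality, and we show that the
valency can be prescribed. If $G$ has finite rank $d$ and
$k_0=d+\log_2d+C$, where $C$ is an absolute constant, then $G$ has an HDR of
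every valency between $k_0/2$ and $|G|-k_0/2$. It can be chosen oriented
whenever the valency is at most $|G|/2$. If $G$ is nonabelian, it has an HGR
of every valency between $k_0$ and $|G|-k_0$. These ranges are best possible
apart from the value of $C$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group. It acts by left multiplication on the two \emph{sides}
$V_0=G\times\{0\}$ and $V_1=G\times\{1\}$. For $S\subseteq G$, the
\emph{Haar graph} $H(G,S)$ has vertex set $V_0\cup V_1$ and edges
$\{(g,0),(gs,1)\}$, for $g\in G$ and $s\in S$. We call $s$ the \emph{label}
of this edge. For $S,T\subseteq G$, the \emph{Haar digraph} $H(G,S,T)$ has arcs
\[
(g,0)\to(gs,1)\quad(s\in S),\qquad\qquad (gt,1)\to(g,0)\quad(t\in T).
\]
It is \emph{oriented} if $S\cap T=\emptyset$. Inversion turns these
definitions into the right-handed ones of \cite{DFS,MS}.

We call $H(G,S)$ an \emph{HGR of valency $k$} if $|S|=k$ and its automorphism
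group equals $G$. We call $H(G,S,T)$ an \emph{HDR of valency $k$} if
$|S|=|T|=k$ and its automorphism group equals $G$. For infinite groups,
equality is a stronger requirement than abstract isomorphism. If $G$ is
finitely generated, $d=d(G)$ is the least size of a generating set.
Logarithms are to base $2$.

\subsection*{Previous results}
For \emph{finite} groups the following is known.
\begin{itemize}
\item Du, Feng and Spiga \cite{DFS}: $G$ has an HDR unless it is $\Z_1$,
$\Z_2$, $\Z_3$, $\Z_2^2$ or $\Z_2^3$.
\item Morris and Spiga \cite{MS}: $G$ has an HGR unless it is abelian or one
of ten groups. These are the dihedral groups of orders $6,8,10,12,14$, the
groups $Q_8$, $Q_8\times\Z_2$ and $\mathrm{Alt}(4)$, the dicyclic group of
order $12$, and the generalised dihedral group over $\Z_3^2$.
\item Du \cite{Du}: $G$ has an oriented HDR unless it is $Q_8$, $\Z_2^2$,
$\Z_2^3$, $\Z_2^4$ or $\Z_n$ with $n\le5$. When $d\ge4$ and $G$ is not an
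elementary abelian $2$-group, the construction has valency $d+1$
\cite[Section~4]{Du}. When $d\le2$, valency $2$ suffices; see
\cite[Section~2]{Du}.
\item Gan, Spiga and Xia \cite{GSX}: almost all Haar graphs of a large
nonabelian group are HGRs. Here a typical graph has valency close to $|G|/2$.
\end{itemize}
Versions with more than two parts are treated in \cite{DFS2,DFXY,Du}.

For infinite groups, the corresponding problems for \emph{Cayley} digraphs and
graphs were solved by Babai \cite{Ba78}, by Leemann and de la Salle \cite{LS}
and by Sutherland \cite{Su}. Barmak \cite{Bar} asked which groups, finite or
infinite, are the full automorphism group of a poset on which they act freely
with two orbits. This is weaker than having an HGR. He obtained such posets
for several classes of infinite groups, and the finite case was settled in
\cite{MS}.

\subsection*{New results}
Our first theorem removes finiteness from all three classifications.

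\begin{theorem}\label{thm:A}
Every infinite group $G$ has an oriented HDR of valency $|G|$. If $G$ is
nonabelian, it also has an HGR of valency $|G|$. Consequently the three
classifications above hold, with the same exceptions, for groups of arbitrary
cardinality.
\end{theorem}

If $G$ is not finitely generated, $|G|$ is the only possible valency. If $G$
is finitely generated and $|G|\ge3$, an HGR has valency at least $d+1$ and an
HDR has valency at least $(d+1)/2$ (Lemma~\ref{lem:conn}). Our main theorem
shows that these bounds are nearly attained by every group, and that nearly
every larger valency occurs too.

\begin{theorem}\label{thm:B}
There is an absolute constant $C$ with the following property. Let $G\ne1$ be
a finitely generated group, finite or infinite. Put $k_0=d+\log d+C$, and let
$k$ be an integer.
\begin{enumerate}
\item If $k_0/2\le k\le|G|-k_0/2$, then $G$ has an HDR of valency $k$. If
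moreover $2k\le|G|$, then $G$ has an oriented HDR of valency $k$.
\item If $G$ is nonabelian and $k_0\le k\le|G|-k_0$, then $G$ has an HGR of
valency $k$.
\end{enumerate}
For infinite $G$ the upper bounds on $k$ are void.
\end{theorem}

The condition $2k\le|G|$ is clearly necessary for an oriented digraph. In the
case $2k=|G|$ we obtain regular bipartite tournaments. The term $\log d$ is
also necessary, with exactly this coefficient.

\begin{theorem}\label{thm:C}
Let $d\ge2$ and $G=Q_8\times\Z_2^{d-2}$, so that $d(G)=d$. If $G$ has an HDR
of valency $k$, then $\min(k,|G|-k)\ge(d+\log d-5)/2$. If $G$ has an HGR of
valency $k$, then $\min(k,|G|-k)\ge d+\log d-4$.
\end{theorem}

Thus the valency $d+1$ of \cite{Du}, the best general bound known to us, drops
to $\frac12(d+\log d)+O(1)$, and this is the true worst case. We know of no
earlier general result that prescribes the valency. Our constant $C$ is
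effective but very large, so the earlier explicit results remain stronger for
small groups and for the least valency when $d$ is small.

The constructions also settle the infinite case of Barmak's two-orbit problem,
and they add control of the valency to Babai's theorems \cite{Ba78,Ba80} on
digraphical regular representations.

\begin{cor}\label{cor:D}
\begin{enumerate}
\item Every infinite group is the full automorphism group of a poset of height
one on which it acts freely with two orbits.
\item Let $G\ne1$ be finitely generated and let $k$ be an integer with
$k_0\le k\le|G|-k_0$. Then $G$ has a loopless Cayley digraph of out-valency
$k$ with automorphism group $G$.
\end{enumerate}
\end{cor}

\subsection*{Method}
We build $S$ from translates of a few small sets, so that the numbers of
common neighbours of $6$-sets and $7$-sets of vertices reveal the group
structure. The idea of adding elements in general position to adjust counts of
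small subgraphs is used for Cayley graphs by Leemann and de la Salle \cite{LS}
(triangles) and by Sutherland \cite{Su} (common neighbours of pairs).
Sutherland also uses the rigidity of well-orderings, as we do in
Section~\ref{sec:inf}. To reach $d+\log d+O(1)$ we mark only boundedly many
elements in this way. The generators are then told apart by about $\log d$
long relations, which act as binary digits.

The proofs use no computer calculation and none of the classifications above.
Those are needed only for the finite groups in the last sentence of
Theorem~\ref{thm:A}. We use the axiom of choice.

\section{Preliminaries}

From now on $|G|\ge3$. We write $\Aut^+$ for the group of automorphisms
preserving each side. A \emph{swap} is an automorphism interchanging the
sides. In a connected Haar graph, every automorphism is of one of these two
kinds. Note that $\Aut^+H(G,S)=\Aut^+H(G,S,\emptyset)$.

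\begin{lemma}\label{lem:conn}
\begin{enumerate}
\item Let $s\in S$. Then $H(G,S)$ is connected if and only if $s^{-1}S$
generates $G$. In that case $|S|\ge d+1$ if $G$ is finitely generated, and
$|S|=|G|$ otherwise.
\item If $\Aut^+H(G,S,T)=G$, then $H(G,S\cup T)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The component of $(1,1)$ meets $V_1$ in
$\langle S^{-1}S\rangle\times\{1\}$. Also
$\langle S^{-1}S\rangle=\langle s^{-1}S\rangle$ and $1\in s^{-1}S$.

(2) If $|S\cup T|\le1$, then $\Aut^+$ induces the full symmetric group on
$V_0$, which is impossible. So take distinct $s,t\in S\cup T$. Translation by
$st^{-1}$ preserves the component of $(1,0)$. If there were another component,
applying this translation only to the component of $(1,0)$ would give a
nontrivial element of $\Aut^+$ with a fixed point.
\end{proof}

Call $S\subseteq G$ \emph{rigid} if $\Aut^+H(G,S)=G$ and, in case $G$ is
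nonabelian, $H(G,S)$ has no swap. The complement of a rigid set is rigid. By
Lemma~\ref{lem:conn}, a rigid subset of a nonabelian group defines an HGR.

\begin{lemma}\label{lem:orient}
If a rigid set is the disjoint union of $S$ and $T$, then $\Aut H(G,S,T)=G$.
\end{lemma}

\begin{proof}
We have $\Aut H(G,S,T)\le\Aut H(G,S\cup T)$, which settles the nonabelian
case. If $G$ is abelian, then $\iota:(g,i)\mapsto(g^{-1},1-i)$ is a
label-preserving swap of every Haar graph of $G$. Hence
$\Aut H(G,S\cup T)=G\cup G\iota$. But $\iota$ maps $H(G,S,T)$ to the different
digraph $H(G,T,S)$.
\end{proof}

Call $D\subseteq G$ \emph{thin} if every $g\ne1$ has at most two
representations as $s^{-1}t$, and at most two as $st^{-1}$, with $s,t\in D$.
Equivalently, $|D\cap Dg|\le2$ and $|D\cap gD|\le2$ for all $g\ne1$.
Equivalently again, two distinct vertices of $H(G,D)$ have at most two common
neighbours.

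A label is \emph{lonely} in a walk if exactly one step of the walk has that
label. Part (1) of the next lemma is the Haar analogue of an observation of
Babai \cite{BaChr} on minimal Cayley graphs.

\begin{lemma}\label{lem:lonely}
\begin{enumerate}
\item If $G$ is finitely generated, $|X|=d+1$ and $H(G,X)$ is connected, then
no closed walk in $H(G,X)$ has a lonely label.
\item If no closed walk of length $4$ in $H(G,P)$ has a lonely label, then $P$
is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x$ were lonely, the ends of one edge with label $x$ would be connected
in $H(G,X\setminus\{x\})$. By translation the same would hold for all such
edges. So $H(G,X\setminus\{x\})$ would be connected, contrary to
Lemma~\ref{lem:conn}.

(2) Take two different paths of length two from one vertex to another, with
label sequences $(s,t)$ and $(s',t')$. Adjacent edges have different labels
and no label is lonely, so $(s',t')=(t,s)$. Hence there are at most two such
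paths.
\end{proof}

When $G$ is finitely generated, we fix generators $x_1,\dots,x_d$ and put
\[
X=\{1,x_1,\dots,x_d\}.
\]
By Lemma~\ref{lem:lonely}, $X$ is thin. We shall also use that the complement
of a coset of a proper subgroup has at least $|G|/2$ elements, and has $|G|$
elements if $G$ is infinite.

\section{Encoding by common neighbours}

\subsection{Frames}
For $A\subseteq G$ let
\[
N(A)=\{y\in G: yA=Ag\text{ for some }g\in G\}.
\]
This is a subgroup of $G$. If $yA$ and $y'A$ are right translates of each
other, then $yN(A)=y'N(A)$.

A \emph{frame} is a pair $(D,A)$, where $D$ is a finite thin set containing
$1$, and $A$ is a $7$-subset of $D$ such that $N(A)\ne G$ if $G$ is
nonabelian.

\begin{lemma}\label{lem:frame}
Let $Y$ be a finite thin set containing $1$, and let $F=F^{-1}$ be a finite
set with $Y^{-1}Y\cap F=\emptyset$. Put $m=|Y|+7$ and suppose that
$|G|\ge4m(m^2+|F|)$. Then there is a frame $(D,A)$ with $Y\subseteq D$,
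$|D|=m$ and $D^{-1}D\cap F=\emptyset$.
\end{lemma}

\begin{proof}
We add seven elements to $Y$, one at a time, and let $A$ be the set of added
elements. If $Z$ is the current set, we add an element
$z\notin ZZ^{-1}Z\cup ZF$. For $s\in Z$, the elements $(s^{-1}z)^{\pm1}$ lie
outside $Z^{-1}Z\cup F$, and the elements $(zs^{-1})^{\pm1}$ lie outside
$ZZ^{-1}$. A new quotient of either type has at most one representation with
$z$ as first entry and at most one with $z$ as second entry. So $Z\cup\{z\}$
is thin, and the condition on $F$ persists.

If $G$ is nonabelian, we restrict the last element $z$ further. Let $A'$
consist of the first six added elements, and fix a noncentral $t\in G$. We
require $z\notin t^{-1}A'A'^{-1}tA'$, which excludes at most $216$ elements.
Since $A'$ is thin, at most one $g_*$ satisfies $tA'=A'g_*$. If it exists, we
also require $z^{-1}tz\ne g_*$. This excludes at most one coset of the proper
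subgroup $C_G(t)$. All choices are possible because $|G|/2>m^3+m|F|+216$.

Suppose that $tA=Ag$. Then $tA'$ meets $A'g$, so $g\in A'^{-1}tA'$, and
therefore $tz\notin A'g$. Hence $tz=zg$ and $tA'=A'g$, contrary to the choice
of $z$. Thus $t\notin N(A)$.
\end{proof}

\subsection{Lists and packings}
Fix a frame $(D,A)$ and a positive even integer $M$. Let $E_1,\dots,E_\tau$ be
the $6$-subsets of $D$. The \emph{basic list} consists of $M$ copies of $A$
and $2iM$ copies of $E_i$, for $1\le i\le\tau$. The sum of the sizes of its
members is
\begin{equation}\label{eq:size}
M\bigl(7+6\tau(\tau+1)\bigr)\le M|D|^{12}.
\end{equation}
Let $\mathcal B$ be a family of further $6$-sets such that the map
$(y,E)\mapsto yE$ is injective on
$G\times(\{E_1,\dots,E_\tau\}\cup\mathcal B)$. Since $D$ is thin,
$\mathcal B=\emptyset$ is allowed, and this is our choice outside
Section~\ref{sec:inf}. A \emph{list} $(Z_j)$ consists of the basic list, $M$
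copies of each member of $\mathcal B$, and any number of \emph{fillers}, which
are nonempty sets of size at most $3$.

The \emph{weight} of a $6$-set $B\subseteq G$ is
\[
L(B)=\begin{cases}
2i+1&\text{if $B$ is a left translate of $E_i$ and }E_i\subseteq A,\\
2i&\text{if $B$ is a left translate of $E_i$ and }E_i\not\subseteq A,\\
1&\text{if $B$ is a left translate of a member of }\mathcal B,\\
0&\text{otherwise.}
\end{cases}
\]
For $U,B\subseteq G$ put
\[
\lambda_U(B)=|\{y\in G:yB\subseteq U\}|,\qquad
\rho_U(B)=|\{y\in G:By\subseteq U\}|.
\]
By construction, $\sum_j\lambda_{Z_j}(B)=ML(B)$ for every $6$-set $B$.

Let $P$ be a finite thin set, which is empty unless we say otherwise. A
\emph{packing} of the list with \emph{base} $P$ is a disjoint union
\[
U=P\cup\bigcup_jy_jZ_j\qquad(y_j\in G).
\]
Its \emph{pieces} are $P$ and the sets $y_jZ_j$. A pair $(s,t)\in U\times U$
is \emph{crossing} if $s$ and $t$ lie in different pieces. The packing is
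\emph{$q$-good} if the following two conditions hold.
\begin{itemize}
\item[(P1)] Every $g\in G$ has at most $q$ representations as $s^{-1}t$, and
at most $q$ as $st^{-1}$, with $(s,t)$ crossing.
\item[(P2)] If $G$ is nonabelian, no left coset of $N(A)$ contains more than
$M/2$ of the elements $y_j$ used for the copies of $A$.
\end{itemize}

\begin{lemma}\label{lem:counts}
Let $U$ be a $q$-good packing. Then $|\lambda_U(B)-ML(B)|\le6q+2$ for every
$6$-set $B$, and $\lambda_U(A)\ge M$. If $G$ is nonabelian, then
$\rho_U(B)\le M/2+6q+2$ for every $7$-set $B$.
\end{lemma}

\begin{proof}
Let $|B|\in\{6,7\}$ and fix $b_0\in B$. Suppose that $yB\subseteq U$ is not
contained in one piece. Then $(yb_0,yb)$ is crossing for some
$b\in B\setminus\{b_0\}$. This pair represents $b_0^{-1}b$ and determines $y$.
So there are at most $6q$ such $y$. Since $P$ is thin, at most two $y$ satisfy
$yB\subseteq P$. The same bounds hold for right translates.

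It remains to count translates inside the pieces $y_jZ_j$. A $6$-set $B$ has
exactly $ML(B)$ such left translates, and $A$ has $M$. If $|B|=7$ and
$By\subseteq y_jZ_j$, then $Z_j=A$ and $By=y_jA$. For each $j$ this has at
most one solution $y$, because $A$ is thin. All $y_j$ that occur lie in one
left coset of $N(A)$, so (P2) applies.
\end{proof}

Put $\Delta=D^{-1}D\setminus\{1\}$.

\begin{lemma}\label{lem:greedy}
Let $k=|P|+\sum_j|Z_j|$. Suppose that either $G$ is infinite and $k\le|G|$, or
$G$ is finite and $|G|>28k^3$. Then there is a $14$-good packing $U$ with base
$P$ in which no crossing pair $(s,t)$ has $s^{-1}t\in\Delta$. If the list has
at least $15$ fillers of size one, then $gU\ne U$ for all $g\ne1$.
\end{lemma}

\begin{proof}
Well-order the list so that the copies of $A$ come first and each member has
fewer than $|G|$ predecessors. We choose the $y_j$ recursively. Let $U_j$ be
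the union of $P$ and the pieces placed before stage $j$. We require
\[
y_j\notin\bigl(U_jU_j^{-1}U_j\cup U_j\Delta\bigr)Z_j^{-1}.
\]
This excludes fewer than $|G|$ elements if $G$ is infinite, and at most
$14k^3<|G|/2$ elements if $G$ is finite. If $G$ is nonabelian, we group the
copies of $A$ into consecutive pairs. For the second member of each pair we
also avoid the left coset of $N(A)$ used for the first. These choices are
possible. They give disjointness, (P2), and the condition on $\Delta$.

A crossing pair $(s,t)$ created at stage $j$ has one entry in $y_jZ_j$ and the
other in $U_j$. Hence $s^{-1}t\notin U_j^{-1}U_j$ and
$st^{-1}\notin U_jU_j^{-1}$. So all crossing representations of a given type
of a given element are created at the same stage. Either entry of a
representation determines the other, so there are at most $2\cdot7$ of them.
This is (P1).

Finally, suppose that $gU=U$ with $g\ne1$. Each piece $\{s\}$ of size one
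gives a crossing representation $g=(gs)s^{-1}$. So there are at most $14$ such
pieces.
\end{proof}

\subsection{Decoding}
For dense sets we need centred versions of $\lambda$ and $\rho$. Let
$0\le p\le1/2$, with $p=0$ if $G$ is infinite. For finite $B$ put
\[
\lambda^p_S(B)=\sum_{y\in G}\prod_{b\in B}\frac{\one_S(yb)-p}{1-p},\qquad
\rho^p_S(B)=\sum_{y\in G}\prod_{b\in B}\frac{\one_S(by)-p}{1-p}.
\]
For $p=0$ these are $\lambda_S(B)$ and $\rho_S(B)$. We say that $S$
\emph{encodes} the list if, for some such $p$:
\begin{itemize}
\item[(E1)] $|\lambda_S^p(B)-ML(B)|<M/4$ for every $6$-set $B$;
\item[(E2)] if $G$ is nonabelian, then $\lambda_S^p(A)>3M/4>\rho_S^p(B)$ for
every $7$-set $B$.
\end{itemize}
By Lemma~\ref{lem:counts}, \emph{if $M=400$, then every $14$-good packing
encodes its list}, with $p=0$.

\begin{lemma}\label{lem:decode}
Suppose that $S$ encodes a list.
\begin{enumerate}
\item If $G$ is nonabelian, then $H(G,S)$ has no swap.
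\item Let $\varphi\in\Aut^+H(G,S)$, and write $\varphi(x,1)=(f(x),1)$. Then
$f$ preserves the weight of every $6$-set, and $f(xh)=f(x)h$ for all $x\in G$
and $h\in\langle D\rangle$.
\item If $\langle D\rangle=G$ and $gS\ne S$ for all $g\ne1$, then $S$ is
rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(v,w)\in\{0,1\}$ denote adjacency in $H(G,S)$. To a finite subset
$\Omega$ of one side assign the quantity
\[
\sum_v\prod_{w\in\Omega}\frac{a(v,w)-p}{1-p},
\]
where $v$ runs over the other side. It is preserved by $\Aut^+$ and by swaps.
It equals $\lambda_S^p(B)$ for $\Omega=B\times\{1\}$, and $\rho_S^p(B)$ for
$\Omega=B^{-1}\times\{0\}$. So (E2) gives (1), and (E1) shows that $f$
preserves weights.

Fix $x\in G$. By considering weights, $f(xE_i)=z_iE_i$ for some $z_i\in G$. If
$|E_i\cap E_j|=5$, then $|z_iD\cap z_jD|\ge5$, so $z_i=z_j$ because $D$ is
thin. Any two $6$-subsets of $D$ are linked by a chain of such pairs. Hence
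all $z_i$ equal one element $z$. For $e\in D$, the intersection of the sets
$E_i$ containing $e$ is $\{e\}$, since $|D|\ge7$. Thus $f(xe)=ze$, and $e=1$
gives $z=f(x)$. The elements $h$ with $f(xh)=f(x)h$ for all $x$ form a
subgroup, so (2) follows.

In (3), part (2) shows that $\varphi$ agrees on $V_1$ with a translation. The
vertices $(g,0)$ have pairwise distinct neighbourhoods $gS\times\{1\}$, so
$\varphi$ is that translation.
\end{proof}

\section{Infinite valency}\label{sec:inf}

\begin{prop}\label{prop:inf}
Every infinite group $G$ has a rigid subset of cardinality $|G|$.
\end{prop}

\begin{proof}
We use $M=400$ and $|G|$ fillers of size one. If $G$ is finitely generated,
take a frame with $X\subseteq D$ and apply Lemmas~\ref{lem:greedy}
and~\ref{lem:decode}(3).

Otherwise take any frame $(D,A)$; one exists by Lemma~\ref{lem:frame}. The
finitely generated subgroup $K=\langle D\rangle$ has infinite index. Let
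$(g_\alpha)_{\alpha<\mu}$ represent the left cosets of $K$ other than $K$,
where $\mu\le|G|$ is an infinite cardinal. Choose subsets $J_2,J_3\subseteq D$
of sizes $2$ and $3$. Let $\mathcal B$ consist of the sets
\[
B_{\alpha\beta}=J_3\cup g_\beta J_2\cup\{g_\alpha\}\qquad(\alpha<\beta<\mu).
\]
The left cosets of $K$ divide $B_{\alpha\beta}$ into parts of sizes $3,2,1$.
So it is not a left translate of any $E_i$. If
$yB_{\alpha\beta}=B_{\alpha'\beta'}$, then $yJ_3=J_3$. Thinness gives $y=1$,
and then $(\alpha,\beta)=(\alpha',\beta')$. Hence $\mathcal B$ is an allowed
family. Lemma~\ref{lem:greedy} gives a set $S$ of cardinality $|G|$ that
encodes the list and has $gS\ne S$ for all $g\ne1$.

Let $\varphi$ and $f$ be as in Lemma~\ref{lem:decode}(2). After composing with
a translation we may assume that $f(1)=1$. Then $f$ fixes $K$ pointwise, and
$f(g_\alpha K)=g_{\pi(\alpha)}K$ for a permutation $\pi$ of $\mu$. Let
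$\alpha<\beta$. Since $f$ preserves weights,
$f(B_{\alpha\beta})=yB_{\alpha'\beta'}$ for some $y\in G$ and
$\alpha'<\beta'$. Comparing the parts of size $3$ gives $y=1$. Comparing the
other parts gives
\[
\pi(\alpha)=\alpha'<\beta'=\pi(\beta),\qquad f(g_\alpha)=g_{\pi(\alpha)}.
\]
An increasing permutation of a well-ordered set is the identity. As $\mu$ has
no largest element, $f$ fixes every $g_\alpha$, and hence all of $G$. The
vertices of $V_0$ have distinct neighbourhoods, so $\varphi=1$. Together with
Lemma~\ref{lem:decode}(1), this shows that $S$ is rigid.
\end{proof}

\section{Small valency}

In this section $G$ is finitely generated. We prove the following.

\begin{prop}\label{prop:sparse}
There is an absolute constant $C_1$ such that $G$ has a rigid subset of size
$k$ for every integer $k\ge d+\log d+C_1$ with $k^4\le|G|$.
\end{prop}

\begin{lemma}\label{lem:code}
There is an absolute constant $d_0$ with the following property. If
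$d\ge d_0$, there are a multiple $r$ of $4$ with $8\le r\le\log d+6$, and
subsets $I_1,\dots,I_r$ of $X$, such that:
\begin{enumerate}
\item the numbers $|I_j|$ are odd and pairwise distinct;
\item the sets $c(x)=\{j:x\in I_j\}$, for $x\in X$, are pairwise distinct;
\item every subset of $\{1,\dots,r\}$ of size $1$ or $2$ is one of the sets
$c(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the least multiple of $4$ with $2^{r-1}\ge d+1$. Then
$r\le\log d+6$. For large $d$ we have $r\ge8$ and $d+1\ge5r^2$. Let
$\mathcal S$ be the family of subsets of $\{1,\dots,r\}$ of size $1$ or $2$,
so $|\mathcal S|<r^2$.

For each $j$ choose $2r$ pairs of the form $\{J,J\cup\{j\}\}$ with
$j\notin J$, so that all $2r^2$ chosen pairs are disjoint from each other and
from $\mathcal S$. This can be done greedily: fewer than $5r^2$ sets are ever
used, while for each $j$ there are $2^{r-1}\ge5r^2$ disjoint candidate pairs.

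Form a family of $d+1$ sets from $\mathcal S$, the smaller member of each
chosen pair, and further sets lying in no chosen pair. This is possible since
$3r^2\le d+1\le2^r-2r^2$. Replacing $J$ by $J\cup\{j\}$ in some of the pairs
chosen for $j$ raises the number of sets containing $j$ by any amount from $0$
to $2r$. It does not affect the other indices. So each of these $r$ numbers
can independently be given any of at least $r$ odd values, and we can make
them odd and distinct. Let $c$ be a bijection from $X$ to the resulting
family, and put $I_j=\{x:j\in c(x)\}$.
\end{proof}

For the next two lemmas assume $d\ge d_0$. List $I_j$ as $s_1,\dots,s_\ell$ in
any order, and put
\[
w_j=s_1s_2^{-1}s_3\cdots s_{\ell-1}^{-1}s_\ell .
\]
The ends of any edge with label $w_j$ are then joined by a walk in $H(G,X)$
that uses each label in $I_j$ once and no other label. We call this walk the
\emph{expansion} of the edge.

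We have $w_j\notin X$, since otherwise an edge and its expansion would form a
closed walk in $H(G,X)$ with a lonely label (note that $|I_j|\ge r$).
Likewise $w_i\ne w_j$ for $i\ne j$, since otherwise the two expansions would
form such a walk. So
\[
P=X\cup\{w_1,\dots,w_r\}
\]
has $d+1+r$ elements.

\begin{lemma}\label{lem:tree}
A closed walk in $H(G,P)$ that uses fewer than $r$ different labels from $X$
has no lonely label. In particular, $P$ is thin.
\end{lemma}

\begin{proof}
Consider the complete graph on $\{0,1,\dots,r\}$. Identify its edge $e$ with
the element $x\in X$ for which $c(x)=e\setminus\{0\}$. For $j\ge1$, an edge
then belongs to $I_j$ exactly when it is incident with $j$. This complete
graph is $r$-edge-connected. So it has a spanning tree whose edge set
$R\subseteq X$ contains no label used by the given walk. The walk lies in
$H(G,P\setminus R)$, and $|P\setminus R|=d+1$. By Lemma~\ref{lem:lonely}(1) it
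suffices to show that $H(G,P\setminus R)$ is connected.

Let $R'$ be the set of $x\in R$ for which the ends of an edge with label $x$
lie in different components of $H(G,P\setminus R)$. By translation this does
not depend on the edge. Suppose that $R'\ne\emptyset$. Then $R'$ is a forest
with at least two leaves, so it has a leaf $j\ne0$. Thus $I_j$ contains
exactly one element $x$ of $R'$. An edge with label $w_j$ and its expansion
now form a closed walk in which exactly one step, the one with label $x$,
changes component. This is impossible. Hence $R'=\emptyset$, and
$H(G,P\setminus R)$ is connected because $H(G,X)$ is.

The last assertion follows from Lemma~\ref{lem:lonely}(2), as $r>4$.
\end{proof}

Put
\[
u=w_1^{-1}w_2\cdots w_{r/2-1}^{-1}w_{r/2},\qquad
v=w_{r/2+1}^{-1}w_{r/2+2}\cdots w_{r-1}^{-1}w_r.
\]
The walk from $(x,1)$ with labels $w_1,\dots,w_r$ has midpoint $(xu,1)$ and
ends at $(xuv,1)$.

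\begin{lemma}\label{lem:uv}
\begin{enumerate}
\item The set $Y=\{1,u,uv\}$ is thin, has three elements, and satisfies
$Y^{-1}Y\cap P^{-1}P=\{1\}$.
\item Let $\varphi\in\Aut^+H(G,P)$, and write $\varphi(x,1)=(f(x),1)$. If
$f(xu)=f(x)u$ and $f(xv)=f(x)v$ for all $x\in G$, then $\varphi\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that one of $u,v,uv$ lies in $P^{-1}P$. The corresponding walk
uses at least four labels $w_j$, once each, and can be closed in two more
steps. This leaves a lonely label, contrary to Lemma~\ref{lem:tree}. So
$|Y|=3$ and $Y^{-1}Y\cap P^{-1}P=\{1\}$.

If $Y$ were not thin, it would be invariant under a nontrivial left or right
translation. It would then be a subgroup of order $3$, so $u=v$. This gives a
closed walk that uses each $w_j$ once and no other label, again contrary to
Lemma~\ref{lem:tree}.

(2) Say that $\varphi$ \emph{preserves} a set of labels if it permutes the
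edges having these labels. Take any walk of length $r/2$ in $H(G,P)$ from
$(x,1)$ to $(xu,1)$. Close it up using the reverse of the walk with labels
$w_1,\dots,w_{r/2}$. By Lemma~\ref{lem:tree}, the given walk uses each of
$w_1,\dots,w_{r/2}$, and hence no other label. Conversely, every edge with one
of these labels lies on such a walk for some $x$. By hypothesis $\varphi$
permutes these walks, so it preserves $\{w_1,\dots,w_{r/2}\}$. In the same way
it preserves $\{w_{r/2+1},\dots,w_r\}$. Therefore it preserves $X$.

Now take a walk in $H(G,X)$ joining the ends of an edge with label $w_j$. Close
it up using the expansion. By Lemma~\ref{lem:lonely}(1), the given walk uses
every label in $I_j$. So these two ends are at distance $|I_j|$ in $H(G,X)$.
The numbers $|I_j|$ are distinct, so $\varphi$ preserves each $\{w_j\}$.
Moreover, an edge of $H(G,X)$ lies on a shortest walk between the ends of some
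edge with label $w_j$ exactly when its label is in $I_j$. So $\varphi$
preserves each $I_j$. By Lemma~\ref{lem:code}(2), it preserves each single
label in $X$.

Finally, $H(G,X)$ is connected and each vertex lies on one edge of each label.
So $\varphi$ is determined by the image of one vertex, and it is a
translation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
We use $M=400$. The frames below have bounded size, so by \eqref{eq:size}
their basic lists have bounded total size. For large enough $C_1$ there is
therefore room for the stated fillers. Also $|G|\ge k^4>28k^3$, which gives
the size hypotheses of Lemmas~\ref{lem:frame} and~\ref{lem:greedy}.

Suppose that $d<d_0$. Apply Lemma~\ref{lem:frame} with $Y=X$ and
$F=\emptyset$. Add at least $15$ fillers of size one to the basic list, so
that the total size is $k$. Lemmas~\ref{lem:greedy} and~\ref{lem:decode}(3)
give a rigid set of size $k$.

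Suppose that $d\ge d_0$. Apply Lemma~\ref{lem:frame} with $Y=\{1,u,uv\}$ and
$F=P^{-1}P\setminus\{1\}$. We obtain a frame with $|D|=10$,
$u,v\in\langle D\rangle$ and $\Delta\cap P^{-1}P=\emptyset$. Recall that
$|P|\le d+\log d+7$. Add fillers which are $2$-subsets or $3$-subsets of $D$,
so that the total size, including the base $P$, is $k$. Let $S$ be the packing
with base $P$ given by Lemma~\ref{lem:greedy}. It encodes the list.

Every piece other than $P$ is a left translate of a subset of $D$ with at least
two elements. No crossing pair $(s,t)$, and no pair inside $P$, has
$s^{-1}t\in\Delta$. Hence, for $s\in S$,
\[
s\in P\iff s\Delta\cap S=\emptyset .
\]
In other words, an edge $\{(g,0),(h,1)\}$ of $H(G,S)$ has its label in $P$ if
and only if $(g,0)$ has no neighbour in $h\Delta\times\{1\}$. By
Lemma~\ref{lem:decode}(2), every $\varphi\in\Aut^+H(G,S)$ respects this
condition, and so lies in $\Aut^+H(G,P)$. By the same lemma, $\varphi$
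satisfies the hypotheses of Lemma~\ref{lem:uv}(2). So $\varphi\in G$. Together
with Lemma~\ref{lem:decode}(1), this shows that $S$ is rigid.
\end{proof}

\section{Large valency in finite groups}

\begin{prop}\label{prop:dense}
There is an absolute constant $n_0$ with the following property. If $G$ has
finite order $n\ge n_0$ and $k$ is an integer with $n^{1/4}\le k\le n/2$, then
$G$ has a rigid subset $S$ of size $k$. If $k\ge n/4$, then $S$ can be chosen
so that $\Aut H(G,S,T)=G$ for every $T\subseteq G\setminus S$.
\end{prop}

\begin{proof}
All estimates are for $n\to\infty$, uniformly in $G$ and $k$. Since
$d\le\log n$, Lemma~\ref{lem:frame} gives a frame with $X\subseteq D$ and
$|D|=d+8$. Let $M$ be the least even integer with $M\ge k^{0.6}$. By
\eqref{eq:size}, the basic list has total size $m\le k^{0.7}$.

\smallskip\noindent\emph{Step 1: a random packing.}
Place the members of the basic list one at a time. Choose $y_j$ uniformly among
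the elements that keep the pieces disjoint and obey the coset rule used for
(P2) in the proof of Lemma~\ref{lem:greedy}. There are always at least
$n/2-7m\ge n/4$ choices.

Fix $g\in G$ and one of the two types of quotient. Given the earlier choices,
at most $14m$ values of $y_j$ create a crossing representation of $g$. So this
happens with conditional probability at most $56m/n$. One stage creates at
most $14$ such representations. Let $t=\lceil\sqrt k\,\rceil$. The probability
that at least $t$ stages create one is at most
\[
\binom mt\Bigl(\frac{56m}n\Bigr)^t\le\Bigl(\frac{56em^2}{tn}\Bigr)^t\le2^{-t},
\]
because $m^2/(tn)\le k^{0.9}/n\to0$. Since $2n2^{-t}<1$, there is a $14t$-good
packing $U$. Fix one. For it, the error term in Lemma~\ref{lem:counts} is
$84t+2=o(M)$.

\smallskip\noindent\emph{Step 2: random filling.}
Put $p=(k-m)/(n-m)$, so that $k/(2n)\le p\le1/2$. Form $S$ by adding to $U$
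each element of $G\setminus U$ independently with probability $p$. The binomial
variable $|S|-m$ has integer mean $k-m$, which is therefore its mode. Hence
\[
\Pr(|S|=k)\ge\frac1{n+1}.
\]
It suffices to show that each further property we need fails with probability
$o(1/n)$.

The variables $\one_S(x)-p$ are independent, with means $(1-p)\one_U(x)$.
Hence
\[
\mathbb E\lambda_S^p(B)=\lambda_U(B),\qquad \mathbb E\rho_S^p(B)=\rho_U(B).
\]
Let $|B|\in\{6,7\}$ and $\xi_y=\prod_{b\in B}(\one_S(yb)-p)$. Then
$|\xi_y|\le1$. Bounding all factors but one by $1$, we get
\[
\sum_y\mathbb E\xi_y^2\le\sum_x\mathbb E(\one_S(x)-p)^2\le m+(n-m)p=k.
\]
Each set $yB$ meets $y'B$ for at most $42$ elements $y'\ne y$. So $G$ splits
into at most $43$ classes, within each of which the sets $yB$ are disjoint and
the $\xi_y$ are independent. By Bernstein's inequality, the sum over one class
differs from its mean by more than $z=k^{0.55}$ with probability at most
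\[
2\exp\Bigl(-\frac{z^2}{2k+4z/3}\Bigr)\le2\exp(-k^{0.1}/4).
\]
The same holds for right translates. There are at most $2n^7$ sets $B$, and
$k\ge n^{1/4}$. So, with probability $1-o(1/n)$, all the numbers
$\lambda_S^p(B)$ and $\rho_S^p(B)$ lie within $2^7\cdot43\,k^{0.55}=o(M)$ of
their means. By Lemma~\ref{lem:counts}, $S$ then encodes the list.

Let $g\ne1$. There are at least $n/3$ disjoint pairs $\{x,gx\}$, and at least
$n/4$ of them miss $U$. Each of the latter has exactly one member in $S$ with
probability $2p(1-p)\ge p$, independently. So
$\Pr(gS=S)\le e^{-pn/4}\le e^{-k/8}$. Summing over $g$ and applying
Lemma~\ref{lem:decode}(3), we see that $S$ is rigid with probability
$1-o(1/n)$.

\smallskip\noindent\emph{Step 3: the last assertion.}
Let $k\ge n/4$, so that $p\ge1/8$. There are at most $n^{2+\log n}$
permutations of $G$ of the form
\[
\beta(x)=b^{-1}\alpha(x)^{-1}a\qquad(a,b\in G,\ \alpha\in\Aut G).
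\]
For each of them there are at least $n/3$ disjoint sets $\{x,\beta(x)\}$, of
size one or two. These are contained in $S$ independently, each with
probability at least $1/64$. So $\Pr(S\cap\beta(S)=\emptyset)\le e^{-n/192}$.
We may therefore choose $S$ rigid, of size $k$, and meeting every $\beta(S)$.

Let $T\subseteq G\setminus S$. Then $\Aut^+H(G,S,T)=G$, and $H(G,S\cup T)$ is
connected. So an automorphism $\varphi\notin G$ of $H(G,S,T)$ is a swap and
normalises $G$. It thus has the form
\[
\varphi(g,0)=(\alpha(g)a,1),\qquad\varphi(g,1)=(\alpha(g)b,0)
\]
with $\alpha\in\Aut G$ and $a,b\in G$. It maps the arc $(1,0)\to(s,1)$ to
$(a,1)\to(\alpha(s)b,0)$. Hence $b^{-1}\alpha(s)^{-1}a\in T$ for all $s\in S$.
So $\beta(S)\subseteq T$ misses $S$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:inf}, $G$ has a rigid subset of cardinality $|G|$. If
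$G$ is nonabelian, it defines an HGR. In any case, splitting it into two sets
of cardinality $|G|$ gives an oriented HDR, by Lemma~\ref{lem:orient}. Abelian
groups have no HGR, because of the swap $\iota$ in the proof of that lemma. The
finite cases of the classifications are those of \cite{DFS,MS,Du}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $C=\max(C_1,n_0,16)$ and write $n=|G|$. If $n<C$, both ranges are empty,
so assume $n\ge C$. Propositions~\ref{prop:sparse} and~\ref{prop:dense} give
rigid sets of every finite size $k$ with $k_0\le k\le n/2$. Taking complements
when $G$ is finite, we obtain
\begin{equation}\label{eq:all}
\text{a rigid set of size $k$ for every integer $k$ with }k_0\le k\le n-k_0.
\end{equation}
This proves (2).

For (1), first let $k_0/2\le k<n/4$; this covers infinite $G$. Split a rigid
set of size $2k$ into two halves and apply Lemma~\ref{lem:orient}. Next let
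$n/4\le k\le n/2$. Apply the last assertion of Proposition~\ref{prop:dense}
with any $T\subseteq G\setminus S$ of size $k$. In both cases we obtain an
oriented HDR of valency $k$.

Finally let $n/2<k\le n-k_0/2$, and let $H(G,S,T)$ be an HDR of valency $n-k$.
The digraph $H(G,G\setminus S,G\setminus T)$ has valency $k>n/2$, so it is
connected. Its automorphisms therefore preserve or interchange the sides, and
so they are automorphisms of $H(G,S,T)$. Hence it is an HDR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $G=Q_8\times V$ with $V=\F_2^{d-2}$. It has $d$ generators and maps onto
$\Z_2^d$, so $d(G)=d$. Suppose that $\Aut^+H(G,S,T)=G$, where $|S|=k$ and
$|T|\in\{0,k\}$. Put $N=|S|+|T|$. By Lemma~\ref{lem:conn}, $N\ge d+1$. We
claim that
\begin{equation}\label{eq:lower}
N\ge d+\log k-4 .
\end{equation}

List the elements of $S$, followed by those of $T$, as $s_l=(a_l,v_l)$ for
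$1\le l\le N$. By connectedness the $v_l$ affinely span $V$. So the linear map
$\F_2^N\to\F_2\times V$ sending the $l$th basis vector to $(1,v_l)$ is onto.
Its kernel $R$ has dimension $N-d+1$.

Suppose that $k>8\cdot2^{N-d+1}$. Then there are $i<j\le k$ such that
$a_i=a_j$ and the $i$th and $j$th coordinate functions agree on $R$.
Interchanging these two coordinates fixes $R$ pointwise. It therefore induces
a linear automorphism of $\F_2\times V$, which preserves the first coordinate.
This gives an affine permutation $\theta$ of $V$ that interchanges $v_i$ and
$v_j$ and fixes $v_l$ for all $l\ne i,j$. Let $\theta_0$ be its linear part.
Consider the permutation
\[
((a,v),0)\mapsto((a,\theta_0(v)),0),\qquad((a,v),1)\mapsto((a,\theta(v)),1).
\]
It sends an edge with label $(a_l,v_l)$ to an edge with label
$(a_l,\theta(v_l))$. So it lies in $\Aut^+H(G,S,T)$. It fixes $(1,0)$ and
sends $(s_i,1)$ to $(s_j,1)$, a contradiction. This proves \eqref{eq:lower}.

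For an HGR, take $T=\emptyset$. Then $N=k\ge d$, and \eqref{eq:lower} gives
$k\ge d+\log d-4$. For an HDR we have $N=2k\ge d$, and \eqref{eq:lower} gives
$2k\ge d+\log d-5$. Complementing $S$ in the first case, and both $S$ and $T$
in the second, does not change $\Aut^+$. So the same bounds hold for $|G|-k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Both deductions from rigidity are standard; see \cite{Bar,MS} and
\cite[Lemma~3.2]{DFS}.

(1) Let $S$ be rigid, as in Proposition~\ref{prop:inf}. Order $V_0\cup V_1$ by
$(g,0)<(gs,1)$ for $s\in S$. The automorphism group of this poset is
$\Aut^+H(G,S)=G$.

(2) Let $S$ be rigid of size $k$, as in \eqref{eq:all}, and choose $a\notin S$.
Put $S'=Sa^{-1}$, so that $1\notin S'$. Relabelling $V_1$ by right
multiplication by $a^{-1}$ shows that $\Aut^+H(G,S')=G$. Let $f$ be an
automorphism of the Cayley digraph with arcs $g\to gs$, for $s\in S'$. Then
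$(g,i)\mapsto(f(g),i)$ lies in $\Aut^+H(G,S')$. So $f$ is a translation.
\end{proof}

\end{document}
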